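\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gl}{G_{\mathrm{loc}}}

\title[Galois groups of Macdonald-Koornwinder equations]
{Galois groups of the Macdonald-Koornwinder difference equations}
\author{Claude}
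\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The joint eigenvalue equations of the Macdonald-Koornwinder operators of a root system with Weyl group $W$ form a $q$-difference system of rank $N=\#W$. We determine when this system is irreducible, and when the identity component of its difference Galois group is irreducible. In the latter case the commutator subgroup of the identity component is $\mathrm{SL}_N$, $\mathrm{SO}_N$ or $\mathrm{Sp}_N$, and an explicit rule tells which. All root systems and all spectral parameters, resonant or not, are allowed. The proof rests on the rank reduction of the connection matrices of basic Harish-Chandra series. Their poles yield cocharacters of the Galois group with only two weights.
\end{abstract}
\maketitle

\section{Introduction}

The Galois groups of hypergeometric differential equations in one variable were found by Beukers and Heckman \cite{BH} and Katz \cite{Katz}, and those of basic hypergeometric equations in one variable by Roques \cite{R1,R2}. We treat the same problem for the basic hypergeometric system of a root system of any rank, that is, for the spectral problem of the Macdonald-Koornwinder operators.

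The Galois group measures how far a quantum integrable system is from being solvable in closed form. For differential operators this point of view is due to Braverman, Etingof and Gaitsgory \cite{BEG}. The Macdonald-Koornwinder operators have elementary eigenfunctions at a discrete set of parameter values, by work of Etingof and Styrkas \cite{ES} and Chalykh \cite{Ch}. Away from such values the Galois group has, to our knowledge, not been determined for any root system of rank larger than one.

Our starting point is Stokman's result \cite{St} that the connection matrices of the basic Harish-Chandra series across a wall are governed by rank one. It allows us to control a system of rank $\#W$ by means of $2\times 2$ matrices.

Subsections \ref{data} and \ref{spec} set up the problem. The results are stated in Subsections \ref{irrintro} and \ref{galintro}. Subsection \ref{method} describes the method and its sources.

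\subsection{Initial data}\label{data}
Fix $0<q<1$ and put $\varpi:=2\pi\sqrt{-1}/\log q$, so that $q^\varpi=1$. Let $R$ be a reduced irreducible root system spanning a Euclidean space $E$. It has simple roots $\alpha_1,\ldots,\alpha_n$, positive roots $R^+$, root lattice $Q$ and Weyl group $W$ with simple reflections $s_i$. Put $N:=\#W$ and $\alpha(z):=(\alpha,z)$ for $z\in E_\C$. We consider two cases. In both we write $\wt\alpha:=\mu_\alpha\alpha^\vee$ and $q_\alpha:=q^{\mu_\alpha}$.\\

\noindent
{\bf Macdonald case:} either $\mu_\alpha=1$ for all $\alpha$, or $\mu_\alpha=|\alpha|^2/2$ for all $\alpha$. The lattice $\Lambda$ is the weight lattice of the root system $\{\wt\alpha\}_{\alpha\in R}$. All roots are called \emph{ordinary}.

\noindent
{\bf Koornwinder case:} $R=\{\pm\epsilon_i\}\cup\{\pm\epsilon_i\pm\epsilon_j\}_{i<j}\subset\mathbb{R}^n$ with $n\geq1$ and $\alpha_n=\epsilon_n$. Here $\mu_\alpha=|\alpha|^2/2$ and $\Lambda=\Z^n$. The roots $\pm\epsilon_i\pm\epsilon_j$ are called ordinary.\\

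\noindent
Each $W$-orbit of roots carries real parameters $a_\alpha,c_\alpha>0>b_\alpha,d_\alpha$. For ordinary roots we require that
\[
(a_\alpha,b_\alpha,c_\alpha,d_\alpha)=(t_\alpha,-1,q_\alpha t_\alpha,-q_\alpha),\qquad t_\alpha>0.
\]
These are the reduced semisimple and the Koornwinder initial data of \cite{St}. We drop the index $\alpha$ when the root is clear. The dual parameters are
\[
\wt a:=\sqrt{abcd}/q_\alpha,\qquad \wt b:=ab/\wt a,\qquad \wt c:=ac/\wt a,\qquad \wt d:=ad/\wt a.
\]
With $(x;q)_\infty:=\prod_{j\geq0}(1-q^jx)$ and $\theta(x_1,\ldots,x_r;q):=\prod_j(x_j;q)_\infty(q/x_j;q)_\infty$, put
\[
C_\alpha(x):=\frac{\theta(aq^x,bq^x,cq^x,dq^x;q_\alpha^2)}{\theta(q^{2x};q_\alpha^2)}.
\]
Define $\wt C_\alpha$ in the same way from the dual parameters. For an ordinary root both functions equal $\theta(t_\alpha q^x;q_\alpha)/\theta(q^x;q_\alpha)$. We call $\alpha$ \emph{reflectionless} if $C_\alpha$ has no poles. For an ordinary root this means $t_\alpha\in q_\alpha^\Z$. For the other roots it means $\{a,b,c,d\}=\{\pm1,\pm q^{1/2}\}$ modulo $q^\Z$. If $\alpha$ is not reflectionless, then $C_\alpha$ has both zeros and poles.

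\subsection{The spectral problem}\label{spec}
Let $K$ be the field of rational functions in $X_i:=q^{-\alpha_i(z)}$ ($1\leq i\leq n$). Let $\cD=\bigoplus_{\nu\in\Lambda}KT_\nu$ be the algebra of difference operators, where $(T_\nu f)(z)=f(z+\nu)$. For each dominant $\nu\in\Lambda$ there is a Macdonald-Koornwinder operator $L_\nu\in\cD$, see \cite{C,Ko,M} and Subsection \ref{ops}. The spectral problem with spectral parameter $\xi\in E_\C$ is
\begin{equation}\label{SP}
L_\nu f=\ev_\nu(\xi)f\quad(\nu\in\Lambda\text{ dominant}),\qquad
\ev_\nu(\xi):=\sum_{\eta\in W\nu}q^{(\eta,\xi)}.
\end{equation}
It defines the difference module
\[
M=M(\xi):=\cD\Big/\sum_\nu\cD\bigl(L_\nu-\ev_\nu(\xi)\bigr).
\]
We will see that $\dim_KM=N$. The \emph{Galois group} $G\subseteq\mathrm{GL}_N(\C)$ of \eqref{SP} is the group of the Tannakian category generated by $M$, see \cite{DM,PS}. Its identity component is denoted by $G^0$.

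\subsection{Irreducibility}\label{irrintro}
Let $\Lambda^*$ and $Q^*$ be the dual lattices of $\Lambda$ and $Q$. The answers depend on $\xi$ only through its image $[\xi]$ in the compact complex torus
\[
A:=E_\C/(Q+\varpi\Lambda^*).
\]
Let $R_\xi$ be the set of roots $\alpha$ such that $s_\alpha$ fixes $[\xi]$. We call them \emph{resonant}. Explicitly, the condition is $q^{\wt\alpha(\xi)}\in q_\alpha^\Z$ for an ordinary root, and $q^{2\wt\alpha(\xi)}\in q_\alpha^{2\Z}$ otherwise. Let $W_\xi$ be the group generated by the $s_\alpha$ with $\alpha\in R_\xi$.

\begin{thm}\label{THM1}
The module $M(\xi)$ is irreducible if and only if the following three conditions hold.
\begin{enumerate}
\item[(I1)] No root is reflectionless.
\item[(I2)] $q^{\wt\alpha(\xi)}\notin t_\alpha q_\alpha^\Z$ for all ordinary $\alpha\in R$, and $q^{\wt\alpha(\xi)}\notin\{\wt a,\wt b,\wt c,\wt d\}\,q_\alpha^{2\Z}$ for all other $\alpha\in R$.
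\item[(I3)] The stabilizer of $[\xi]$ in $W$ is $W_\xi$.
\end{enumerate}
\end{thm}

Conditions (I2) and (I3) are elliptic counterparts of Kato's criterion \cite{Kato} for the principal series of affine Hecke algebras. Conditions of type (I2) also govern the invertibility of Cherednik's intertwiners \cite{C}. Condition (I3) is automatic in type $A$ and in the Koornwinder case.

\subsection{The Galois group}\label{galintro}
We need a subgroup $A_0$ of the finite group $A^W$. In the Macdonald case put $A_0:=A^W$. In the Koornwinder case $A^W$ consists of the four points $[(h,\ldots,h)]$ with $2h\in\Z+\varpi\Z$. A nonzero one belongs to $A_0$ if any two poles of $C_{\alpha_n}$ differ by $0$ or $h$ modulo $\Z+\varpi\Z$. Thus $A_0=0$ unless at least two of $\pm1,\pm q^{1/2}$ occur among $a,b,c,d$ modulo $q^\Z$.

\begin{thm}\label{THM2}
Suppose that $M(\xi)$ is irreducible. Then $G^0$ acts irreducibly if and only if the orbit $W[\xi]$ is not stable under translation by any nonzero element of $A_0$.
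\end{thm}

The main result is the following.

\begin{thm}\label{THM3}
Suppose that $G^0$ acts irreducibly, and let $G'$ be its commutator subgroup.
\begin{enumerate}
\item If $[\xi]+w[\xi]\notin A_0$ for all $w\in W$, then $G'=\mathrm{SL}_N$.
\item Otherwise there is a $w\in W$ such that $[\xi]+w[\xi]\in A_0$ and such that $-w$ permutes $R_\xi\cap R^+$. Then $G'=\mathrm{SO}_N$ if $\det w=1$, and $G'=\mathrm{Sp}_N$ if $\det w=-1$.
\end{enumerate}
If the divisor of some $C_\alpha$ is not invariant under $x\mapsto-x$, then $G^0=\C^*G'$.
\end{thm}

For an ordinary root the last hypothesis says that $t_\alpha^2\notin q_\alpha^\Z$. If $-1\in W$ we can take $w=-1$, so $G'$ is orthogonal in even rank and symplectic in odd rank. In the remaining types $A_n$ ($n\geq2$), $D_{2k+1}$ and $E_6$, the group $G'$ is $\mathrm{SL}_N$ for generic $\xi$ and drops on the locus described in (2). For example, in type $A_2$ with $t\notin q_\alpha^\Z$ it is $\mathrm{SL}_6$ for generic $\xi$ and $\mathrm{Sp}_6$ for $\xi=0$. The three theorems specialize as follows.

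\begin{cor}
In the Koornwinder case suppose that none of $a^2,b^2,c^2,d^2$ and (if $n\geq2$) $t$ lies in $q^\Z$. If
\[
q^{\pm\xi_i}\notin\{\wt a,\wt b,\wt c,\wt d\}\,q^\Z,\qquad q^{\pm\xi_i\pm\xi_j}\notin tq^\Z\quad(i\neq j),
\]
then $G'=\mathrm{Sp}_{2^nn!}$ for odd $n$ and $G'=\mathrm{SO}_{2^nn!}$ for even $n$. For all other $\xi$ the system is reducible.
\end{cor}

\begin{rema}
We do not compute $G$ in the cases, listed by Theorems \ref{THM1} and \ref{THM2}, in which $G^0$ is reducible.
\end{rema}

\subsection{Connection matrices and cocharacters}\label{method}
Etingof \cite{E} and Sauloy \cite{Sa} showed that the Galois group of a Fuchsian $q$-difference equation in one variable is generated by local groups and values of a suitably twisted connection matrix. Section \ref{module} proves what we need of this principle in several variables. The connection matrices are taken from \cite{St}, where they are obtained by rank reduction, following Heckman and Opdam \cite{HO} and using \cite{LS}. At a resonant $\xi$ they turn into divided difference operators of the kind studied in \cite{GKV}. Theorems \ref{THM1} and \ref{THM2} are deduced in Section \ref{irr}.

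The local groups can be finite, so they do not force $G$ to be large. In Section \ref{poles} we use the poles of the connection matrices instead. Since these matrices consist of $2\times2$ blocks, each pole gives a cocharacter with two weights. Such cocharacters play the role that pseudo-reflections have in \cite{BH,Katz}, and they were classified by Serre \cite{Se}. Comparing the poles on two adjacent walls shows that $G'$ is almost simple. A similar division into linear, orthogonal and symplectic groups was found by Marin \cite{Ma} for generic representations of finite Hecke algebras of type $A$.

\section{Notations and rank one formulas}

\subsection{The difference operators}\label{ops}
Write $a_\alpha=q^{k_\alpha}$ and $\wt a_\alpha=q^{\wt k_\alpha}$ with real exponents, and put
\[
\rho:=\frac12\sum_{\alpha\in R^+}\wt k_\alpha\wt\alpha^\vee,\qquad
\wt\rho:=\frac12\sum_{\alpha\in R^+}k_\alpha\alpha^\vee.
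\]
Let $w_0\in W$ be the longest element. Our $L_\nu$ is the operator $L_{-w_0\nu}$ of \cite[\S3.3]{St}. We use the following standard properties, see \cite{C,LS,M}.
\begin{enumerate}
\item[(L1)] The $L_\nu$ span a commutative algebra, which is isomorphic to $\C[\Lambda]^W$ through $L_\nu\mapsto\ev_\nu$.
\item[(L2)] $L_\nu=\sum_\eta l_{\nu,\eta}T_\eta$ with $\eta$ in the convex hull of $W\nu$, and $l_{\nu,\eta}\neq0$ for $\eta\in W\nu$. Each $l_{\nu,\eta}\in K$ has a denominator independent of the parameters and a numerator depending analytically on them.
\item[(L3)] The $l_{\nu,\eta}$ are regular at $X=0$, and $L_\nu q^{(\xi-\rho,z)}=q^{(\xi-\rho,z)}(\ev_\nu(\xi)+O(X))$.
\end{enumerate}

Let $\cK\supset K$ be the field of meromorphic functions of $X\in\C^n$. We regard its elements as functions of $z$.

\begin{lem}\label{rational}
If $g(\sigma z)\in\cK$ for all $\sigma\in W$, then $g\in K$.
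\end{lem}
\begin{proof}
The $W$-translates of the chart $X\in\C^n$ cover the projective toric variety of the Weyl fan. So $g$ is meromorphic on that variety, hence rational.
\end{proof}

\subsection{Basic Harish-Chandra series}
Fix a root $\alpha$ and put $\omega:=d/\wt a=\wt d/a$. Define
\[
\fe(x,y):=q^{-(k-x)(\wt k-y)/2\mu}\,
\frac{\theta(\wt aq^y,\wt bq^y,\wt cq^y,\omega q^{y-x};q_\alpha^2)}{\theta(q^{2y},dq^{-x};q_\alpha^2)},
\]
and let $\wt\fe$ be obtained from $\fe$ by interchanging the parameters with their duals. Both functions are $2\mu$-periodic in each variable. Put
\[
m_\alpha^+(x,y):=\frac{\fe(x,y)-\wt\fe(y,x)}{\wt\fe(y,-x)},\qquad
m_\alpha^-(x,y):=\frac{\fe(x,-y)}{\wt\fe(y,-x)}.
\]
The next theorem collects \cite[Theorems 1.1, 1.5, 1.6, Proposition 1.7 and \S3.6]{St}, with $\xi$ replaced by $-w_0\xi$.

\begin{thm}[Stokman]\label{Stok}
The system \eqref{SP} has a meromorphic solution
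\[
\Phi(z,\xi)=q^{(\xi-\rho,z-\wt\rho)}\frac{\Psi(z,\xi)}{\cS(z)\wt\cS(\xi)},\qquad
\Psi(z,\xi)=\sum_{\beta\in Q^+}\Gamma_\beta(\xi)q^{-\beta(z)},
\]
where $Q^+=\sum_i\Z_{\geq0}\alpha_i$, the function $\Psi$ is entire in $(X,\xi)$, and
\begin{gather*}
\cS(z)=\prod_{\alpha\in R^+}\prod_{e=a,b,c,d}\bigl(q_\alpha^2e^{-1}q^{-\alpha(z)};q_\alpha^2\bigr)_\infty,\qquad
\Gamma_0(\xi)=\prod_{\alpha\in R^+}\bigl(q_\alpha^2q^{-2\wt\alpha(\xi)};q_\alpha^2\bigr)_\infty,\\
\wt\cS(\xi)=\prod_{\alpha\in R^+}\prod_{e=\wt a,\wt b,\wt c,\wt d}\bigl(q_\alpha^2e^{-1}q^{-\wt\alpha(\xi)};q_\alpha^2\bigr)_\infty.
\end{gather*}
With $x=\alpha_i(z)$ and $y=\wt\alpha_i(\xi)$ one has
\begin{equation}\label{conn}
\Phi(s_iz,\xi)=m_{\alpha_i}^+(x,y)\Phi(z,\xi)+m_{\alpha_i}^-(x,y)\Phi(z,s_i\xi).
\end{equation}
The matrix
\[
\mathsf M(x):=\begin{pmatrix}m^+(x,y)&m^-(x,y)\\ m^-(x,-y)&m^+(x,-y)\end{pmatrix}
\]
satisfies $\mathsf M(-x)\mathsf M(x)=1$. For an ordinary root, $m^\pm$ is $\mu$-periodic in $x$ and in $y$.
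\end{thm}

\begin{lem}\label{holo}
If $\xi$ satisfies {\rm(I2)}, then $\Psi/\wt\cS$ is holomorphic near $\C^n\times W\xi$.
\end{lem}
\begin{proof}
By (I2) the only factors of $\wt\cS$ that can vanish on $W\xi$ are the products $(-q_\alpha q^{-\wt\alpha(\cdot)};q_\alpha)_\infty$ with $\alpha$ ordinary. They have simple zeros along hyperplanes, and $\Gamma_0$ vanishes there too. If $\eta$ is a generic point of such a hyperplane, then $[\eta]$ has trivial stabilizer. Suppose that $\Psi(\cdot,\eta)\neq0$, and let $\beta\neq 0$ be minimal with $\Gamma_\beta(\eta)\neq0$. By (L3), $\ev_\nu(\eta-\beta)=\ev_\nu(\eta)$ for all $\nu$. Hence $\eta-\beta\in W\eta+\varpi\Lambda^*$, a contradiction. So $\Psi$ vanishes on these hyperplanes.
\end{proof}

\subsection{The connection coefficients}
The poles of $C$ and $\wt C$ are simple. They are half periods, that is, points $j\mu+l\varpi/2$ with $j,l\in\Z$, and they form sets stable under negation.

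\begin{lem}\label{coef}
{\bf(i)} $m^-=q^{(\wt kx-ky)/\mu}\,\wt C(-y)/C(-x)$, and $q^{(y-\wt k)x/\mu}m^+$ is $\varpi$-periodic in $x$ and $y$.\\
{\bf(ii)} $C(-x)m^+(x,y)$ has at most simple poles. They lie on the lines $x=x_0$ and $y=y_0$, with $x_0$ a pole of $C$ and $y_0$ a pole of $\wt C$.\\
{\bf(iii)} At a pole $y_0=j\mu+l\varpi/2$ of $\wt C$ we have $m^+/m^-=-q^{l\varpi(k-x)/2\mu}$. At a pole $x_0=j\mu+l\varpi/2$ of $C$ we have $m^-=0$ and $m^+=q^{l\varpi(\wt k-y)/2\mu}$.\\
{\bf(iv)} $\det\mathsf M(x)=D(x):=-q^{2\wt kx/\mu}C(x)/C(-x)$.\\
{\bf(v)} Let $y$ be generic. Suppose that $g(x)$ has the same multipliers as $m^+(\cdot,y)$ under $2\mu$ and $\varpi$, and that $C(-x)g(x)$ is entire. Then $g=0$. In particular $m^+=0$ for a reflectionless root.
\end{lem}
\begin{proof}
Put $\mathsf x=q^x$ and $\mathsf y=q^y$, and omit the base $q_\alpha^2$. Direct substitution gives the formula for $m^-$ and
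\begin{multline*}
q^{(y-\wt k)x/\mu}C(-x)m^+\\
=\frac1{\theta(\omega/\mathsf{xy})}\left(
\frac{\theta(\wt a\mathsf y,\wt b\mathsf y,\wt c\mathsf y,\wt d/\mathsf y,\omega\mathsf y/\mathsf x)}{\theta(\mathsf y^2)}
-\frac{\theta(a\mathsf x,b\mathsf x,c\mathsf x,d/\mathsf x,\omega\mathsf x/\mathsf y)}{\theta(\mathsf x^2)}\right).
\end{multline*}
This proves (i). If $\mathsf{xy}=\omega$, then $\wt a\mathsf y=d/\mathsf x$, $\wt d/\mathsf y=a\mathsf x$, $\wt b\mathsf y=q_\alpha^2/c\mathsf x$ and $\wt c\mathsf y=q_\alpha^2/b\mathsf x$, so the bracket vanishes. By $2\mu$-periodicity the zeros of $\theta(\omega/\mathsf{xy})$ therefore cause no poles. At a half period, $\theta(d/\mathsf x)$ vanishes exactly when $\theta(d\mathsf x)$ does, and likewise for $\wt d$. This gives (ii).

At $y_0$ the function $\fe(x,\cdot)$ has a simple pole and $\wt\fe(\cdot,x)$ is regular. Moreover $\fe(x,-y)=q^{-l\varpi(k-x)/2\mu}\fe(x,2y_0-y)$. This proves the first half of (iii), and the second half is dual to it. From $\mathsf M(-x)=\mathsf M(x)^{-1}$ we get $\det\mathsf M(x)=-m^-(x,y)/m^-(-x,y)$, which is (iv). Finally, an entire function with constant multipliers under a lattice is a multiple of an exponential. For generic $y$ no exponential has the multipliers of $C(-x)g(x)$.
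\end{proof}

\section{The difference module and asymptotic analysis}\label{module}

\subsection{The rank}
The dominant elements of $\Lambda$ form a free monoid on generators $\nu_1,\ldots,\nu_n$ with $(\nu_i,\alpha_j)=0$ for $i\neq j$. For $w\in W$ put $\nu_w:=\sum_{i:\,w\alpha_i<0}\nu_i$. The $w\nu_w$ are Steinberg's weights.

\begin{prop}\label{rank}
For every $\xi$ the classes of the $T_{w\nu_w}$ $(w\in W)$ form a $K$-basis of $M(\xi)$.
\end{prop}
\begin{proof}
Write $\eta\in\Lambda$ as $w\lambda$ with $\lambda$ dominant and $w$ shortest. Then $\nu:=\lambda-\nu_w$ is dominant. By (L2), $T_\eta$ is a $K$-linear combination of $T_{w\nu_w}L_\nu$ and of the $T_{w(\nu_w+\eta')}$, where $\eta'\neq\nu$ lies in the convex hull of $W\nu$. We have $|\nu_w+\eta'|\leq|\lambda|$. Equality forces $(\nu_w,\nu-\eta')=0$. In that case $\nu-\eta'$ is a nonnegative combination of the $\alpha_i$ with $w\alpha_i>0$, so $w(\nu_w+\eta')$ has smaller height than $\eta$.

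By induction on norm and height, the $T_{w\nu_w}$ generate $\cD$ over the domain $K\otimes\C[\Lambda]^W$, whose second factor acts on the right through (L1). For generic $\xi$ the characters $\nu\mapsto q^{(w\xi,\nu)}$ are distinct. So some determinant $\det\bigl(\Phi(z+\eta_j,w\xi)\bigr)_{j,w}$ with $\eta_j\in\Lambda$ has a nonzero leading term, and $\dim_KM(\xi)\geq N$. Hence there is no relation between the generators.
\end{proof}

\subsection{The connection operators}\label{local}
In the rest of this section $\xi$ satisfies (I2). Write $\eta=\eta'+\eta''$ for the decomposition along $E_\C=E\oplus\sqrt{-1}E$. Put $\cP:=W/W_\xi$. For $p=wW_\xi$ choose a lift $\xi_p\in E_\C$ of $w[\xi]$ that depends only on the point $w[\xi]$. If (I3) holds we identify $\cP$ with the orbit $W[\xi]$.

Let $O$ be the ring of germs of holomorphic functions of $\delta\in E_\C$ at $0$. Let $W$ act on $\cO:=\bigoplus_{p\in\cP}O$ by $(\sigma g)_{\sigma p}(\sigma\delta)=g_p(\delta)$. The ring $\cO^W\simeq O^{W_\xi}$ is local, with maximal ideal $\mathfrak m$ say. Put
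\[
V:=\cO/\mathfrak m\cO=\bigoplus_{p\in\cP}V_p.
\]
Here $V_p$ is the coinvariant algebra of the stabilizer $W_p$ of $p$, which is a reflection group. By Chevalley's theorem $\cO$ is free of rank $N$ over $\cO^W$, and $V_p$ is the regular representation of $W_p$. Also $\cO$ and $V$ are free of rank two over $\cO^{s_i}$ and $V^{s_i}$. We let $V$ act on itself by multiplication.

Define elements $\Theta(z)$, $u(z)$ and $e(\lambda)$ of $\cO$ by
\[
\Theta(z)_p:=(\xi_p'+\delta-\rho,z),\qquad u(z)_p:=q^{(\xi_p'',z)},\qquad e(\lambda):=q^{\Theta(\varpi\lambda)}.
\]
Let $\Gl\subset V^\times$ be the group generated by the $u(\nu)$ with $\nu\in\Lambda$ and the $e(\lambda)$ with $\lambda\in Q^*$. On $V_p$ the element $u(\nu)e(\lambda)$ has the single eigenvalue $q^{(\xi_p'',\nu)+\varpi(\xi_p'-\rho,\lambda)}$. These eigenvalues have modulus one and determine $[\xi_p]$. The logarithms of the unipotent parts of the $e(\lambda)$ span the linear functions of $\delta$. Hence
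\begin{equation}\label{span}
\Gl\text{ generates the algebra }V\text{ if (I3) holds.}
\end{equation}

Fix $i$. Put $y:=\wt\alpha_i(\xi_p+\delta)$ and $\upsilon:=\wt\alpha_i(\xi_p'')$, and define
\begin{equation}\label{mp}
m^+_{i,p}(x,\delta):=q^{x\upsilon/\mu}m^+_{\alpha_i}(x,y),\qquad
m^-_{i,p}(x,\delta):=q^{k\upsilon/\mu}m^-_{\alpha_i}(x,y).
\end{equation}
By Lemma \ref{coef}(i) and periodicity these do not depend on the lift $\xi_p$. For an ordinary root they depend on $p$ only through $\wt\alpha_i(\xi_p)$ modulo $\mu\Z+\varpi\Z$. The \emph{connection operator} is
\[
P_i(x):=m_i^+(x)+m_i^-(x)s_i.
\]
If $s_ip\neq p$, then (I2) shows that $\wt C(-y)$ is a unit at $\delta=0$, and both germs \eqref{mp} are holomorphic for generic $x$. If $s_ip=p$, then $\wt C(-y)$ has a simple pole along $\wt\alpha_i(\delta)=0$, and $m^+_{i,p}+m^-_{i,p}$ is holomorphic by Lemma \ref{coef}(iii). On that summand
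\begin{equation}\label{dd}
P_i=(m_i^++m_i^-)-m_i^-\wt\alpha_i(\delta)\,\partial_i,\qquad \partial_i:=\wt\alpha_i(\delta)^{-1}(1-s_i).
\end{equation}
So $P_i(x)$ is an $\cO^{s_i}$-linear endomorphism of $\cO$, and it descends to $V$. By Theorem \ref{Stok} and Lemma \ref{coef} it has the following properties. Its determinant over $\cO^{s_i}$ is $D(x)$. Its poles lie at zeros of $C(-x)$, and their order is at most the order of the zero. Finally $P_i(-x)=P_i(x)^{-1}$.

Put $P_{s_i}(z):=P_i(\alpha_i(z))$. For $\sigma\in W$ define $P_\sigma$ along a fixed reduced word, by the rule $P_{\sigma_1\sigma_2}(z)=P_{\sigma_1}(\sigma_2z)P_{\sigma_2}(z)$. Lemma \ref{coef}(i) and the periodicity of $m^\pm$ give, for $\nu\in\Lambda$ and $\lambda\in Q^*$,
\begin{equation}\label{quasi}
P_\sigma(z+\nu)=u(\sigma\nu)^{-1}P_\sigma(z)u(\nu),\qquad
P_\sigma(z+\varpi\lambda)=e(\sigma\lambda)P_\sigma(z)e(\lambda)^{-1}.
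\end{equation}

The maximal ideals $\mathfrak n$ of $V^{s_i}$ correspond to the $s_i$-orbits in $\cP$. We call $V/\mathfrak nV$ a \emph{block}. It is the algebra $\C\times\C$ for an orbit with two points, and $\C[\epsilon]/(\epsilon^2)$ for a fixed point.

\begin{lem}\label{gen}
Assume {\rm(I1)} and let $x$ be generic.\\
{\bf(i)} $P_i(x)V_p$ has nonzero components in $V_p$ and $V_{s_ip}$, and in no other summand.\\
{\bf(ii)} The algebras $V$ and $P_i(x)^{-1}VP_i(x)$ $(1\leq i\leq n)$ together act irreducibly on $V$.
\end{lem}
\begin{proof}
On a block $\C\times\C$ the off-diagonal entries of $P_i(x)$ are nonzero by (I2). The diagonal entries do not vanish identically, by Lemma \ref{coef}(iii) applied at a pole of $C$. This proves (i). On a block $\C[\epsilon]/(\epsilon^2)$ the operator \eqref{dd} sends $\epsilon$ to a unit.

Thus on no block does $P_i(x)$ map a one-dimensional ideal onto an ideal. By Burnside's theorem and Nakayama's lemma, $V$ and $P_i(x)^{-1}VP_i(x)$ generate $\End_{V^{s_i}}(V)$. This algebra contains $s_i$, and it contains $\partial_i|_{V_p}$ whenever $s_ip=p$. So a nonzero invariant subspace is a $W$-stable ideal, and its intersection with $V_p$ is stable under the divided differences for all reflections in $W_p$. Applying them repeatedly we reach a nonzero $W_p$-invariant element of $V_p$, which is a constant. Hence the subspace is $V$.
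\end{proof}

\subsection{Asymptotic solutions at resonant points}

\begin{prop}\label{sol}
There is a nonzero meromorphic function $f:E_\C\to V$ such that $f\in q^{\Theta(z)}(\cK\otimes V)$, such that $u(z)f(z)$ solves \eqref{SP}, and such that $f(\sigma z)=P_\sigma(z)f(z)$ for all $\sigma\in W$.
\end{prop}
\begin{proof}
For $w\in W$ put
\[
f_w(z,\delta):=q^{-(w\xi'',z-\wt\rho)}\Phi(z,w(\xi+\delta)).
\]
This is holomorphic at $\delta=0$ by Lemma \ref{holo}. With $p=wW_\xi$ and $x=\alpha_i(z)$, formula \eqref{conn} becomes
\begin{equation}\label{connw}
f_w(s_iz,\delta)=m^+_{i,p}(x,w\delta)f_w(z,\delta)+m^-_{i,p}(x,w\delta)f_{s_iw}(z,\delta).
\end{equation}
The map
\[
O\otimes_{\cO^W}\cO\to\bigoplus_{w\in W}O,\qquad h\otimes g\mapsto\bigl(h(\delta)g_{wW_\xi}(w\delta)\bigr)_w,
\]
is injective. Its image consists of the tuples $(g_w)$ with $g_w=g_{ws_\beta}$ on the hyperplane $\beta(\delta)=0$, for all $w\in W$ and $\beta\in R_\xi$. For polynomials this is the agreement of the Borel and the Goresky-Kottwitz-MacPherson descriptions of the equivariant cohomology of a flag variety \cite{GHZ}, applied to each coset of $W_\xi$. It extends to $O$ by flatness.

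We check these conditions for $(f_w)$. We may assume $w\beta>0$, and we use induction on the height of $w\beta$. If $w\beta=\alpha_i$, then $ws_\beta=s_iw$. In \eqref{connw} the coefficient $m^-$ has a pole along $\beta(\delta)=0$ while $m^++m^-$ has none, so $f_w-f_{s_iw}$ vanishes there. Otherwise choose $i$ such that $s_iw\beta$ is a positive root of smaller height. Write down \eqref{connw} for $s_iw$ and for $s_iws_\beta$. At a generic point of the hyperplane the two equations have the same finite coefficients, with $m^-\neq0$, because $s_iw\beta\neq\pm\alpha_i$. Subtracting them gives $f_w=f_{ws_\beta}$.

So $(f_w)$ lies in $O\otimes_{\cO^W}\cO$. Let $f(z)\in V$ be the result of setting $\delta=0$ in the first tensor factor. The $w$-component of $\cS(z)q^{-\Theta(z)}(f_w)_w$ is a Laurent monomial in $X$ times a function holomorphic near $\C^n\times\{0\}$. So the coordinates of this tuple in a basis over $O$ are meromorphic in $X$ at $\delta=0$. This gives the first property. The $w$-component of $u(z)(f_w)_w$ is a $\Lambda$-periodic multiple of $\Phi(z,w(\xi+\delta))$, which gives the second. The third follows from \eqref{connw}. If $w\xi'$ is antidominant, then $\Gamma_0(w\xi)\neq0$, hence $f\neq0$.
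\end{proof}

By a \emph{construction} $\sT(V)$ we mean a finite direct sum of tensor products of copies of $V$ and its dual. For a function $g$ with values in $\sT(V)$ put
\[
(\tau_\nu g)(z):=u(\nu)g(z+\nu),\qquad g^\sigma(z):=P_\sigma(z)^{-1}g(\sigma z).
\]
By \eqref{quasi} we have $(\tau_\nu g)^\sigma=\tau_{\sigma^{-1}\nu}g^\sigma$. Also $f^\sigma=f$.

\begin{lem}\label{lines}
Let $F$ be a $\cK$-subspace of $q^{\Theta(z)}(\cK\otimes\sT(V))$ that is stable under all $\tau_\nu$. Then the space of values of $F$ at a generic point $z$ is independent of $z$ and is stable under $\Gl$.
\end{lem}
\begin{proof}
Passing to the top exterior power, we may assume that $F$ is spanned by one function $g=q^{\Theta(z)}h(z)$. Choose a basis of $\sT(V)$ in which the commuting operators $B_\nu:=u(\nu)q^{\Theta(\nu)}$ are upper triangular. Normalize the last nonzero coordinate of $h$ to be $1$. Then $B_\nu h(z+\nu)=b_\nu h(z)$ with constants $b_\nu$. Expand $h=\sum_{\beta\in Q}h_\beta q^{\beta(z)}$ as an iterated Laurent series in $X_1,\ldots,X_n$. We obtain $B_\nu h_\beta=b_\nu q^{-\beta(\nu)}h_\beta$, so only finitely many $h_\beta$ are nonzero.

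The operator $B_\nu$ is the commuting product of $u(\nu)$, a diagonal operator with positive eigenvalues, and a unipotent operator. An eigenvector of $B_\nu$ is an eigenvector of each factor. Hence $u(\nu)h_\beta=(b_\nu/|b_\nu|)h_\beta$ and $\Theta(z)h_\beta=(\eta-\beta,z)h_\beta$, with $\eta\in E$ independent of $\beta$. Thus $g=q^{(\eta,z)}\sum_\beta h_\beta$, and the sum is an eigenvector of $\Gl$.
\end{proof}

\subsection{Elements of the Galois group}
In this subsection we assume (I1), (I2) and (I3). The $K$-span of the $\tau_\nu f$ is a quotient of $M$, with $T_\nu$ acting as $\tau_\nu$. It is stable under $g\mapsto g^\sigma$. By Lemma \ref{lines} its space of values is a fixed nonzero subspace of $V$, stable under $\Gl$ and under all $P_i(x)$. By \eqref{span} and Lemma \ref{gen}(ii) it is all of $V$. Since $\dim_KM=N=\dim V$, we may identify $M$ with this space of $V$-valued functions. The values of a $K$-basis of $M$ at a generic point then form a basis of $V$.

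In the same way $\sT(M)$ is a space of $\sT(V)$-valued functions. By Lemma \ref{lines} each submodule has a fixed space of values. Applying this to graphs, we see that morphisms act on values by constant maps. So taking values is a fibre functor, and we realize $G$ inside $\mathrm{GL}(V)$. The $G$-stable subspaces of $\sT(V)$ are the spaces of values of submodules of $\sT(M)$. By Chevalley's theorem on stabilizers, $G$ is the common stabilizer of the lines among them.

\begin{prop}\label{elements}
{\bf(i)} $\Gl\subseteq G$.\\
{\bf(ii)} Let $z_1,z_2$ be points where $P_\sigma$ is regular and invertible. Then $P_\sigma(z_1)$ normalizes $G$, and $P_\sigma(z_1)^{-1}P_\sigma(z_2)\in G^0$.\\
{\bf(iii)} Let $\ell\subset\sT(V)$ be a $\Gl$-stable line such that $P_\sigma(z)^{-1}\ell$ is independent of $z$ for every $\sigma\in W$. Then $\ell$ is $G$-stable.
\end{prop}
\begin{proof}
Part (i) follows from Lemma \ref{lines}. The map $g\mapsto g^\sigma$ permutes the rank one submodules of $\sT(M)$. So $P_\sigma(z)$ permutes their lines of values, in a way that does not depend on $z$. This proves (ii) with $G$ in place of $G^0$. The set of admissible points $z$ is connected, so (ii) follows.

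For (iii), let $v$ span $\ell$ and write $v=\sum_jc_j(z)g_j(z)$, where $\{g_j\}$ is a $K$-basis of $\sT(M)$. Then
\[
P_\sigma(z)^{-1}v=\sum_jc_j(\sigma z)g_j^\sigma(z).
\]
The left side spans a fixed line, which is stable under the $e(\lambda)$ by \eqref{quasi}. A vector in such a line is killed by the nilpotent part of $\Theta$, and its $\Theta$-weights are congruent modulo $Q$. Up to a scalar function it therefore lies in $q^{\Theta(z)}(\cK\otimes\sT(V))$, as do the $g_j^\sigma$. Hence the ratios of the $c_j(\sigma z)$ lie in $\cK$. By Lemma \ref{rational} the ratios of the $c_j$ lie in $K$. So some nonzero $g\in\sT(M)$ takes its values in $\ell$. The same holds for $\tau_\nu g$, hence $Kg$ is a submodule.
\end{proof}

\section{Irreducibility}\label{irr}

\subsection{The module}
We use two criteria for reducibility.

\begin{lem}\label{red}
{\bf(i)} Let $F\neq0$ be a $\C^r$-valued meromorphic solution of \eqref{SP} with $r<N$. Suppose that for each $\sigma\in W$ there is an invertible meromorphic matrix $\Pi_\sigma(z)$ such that $\Pi_\sigma(z)F(\sigma z+\nu)\in\cK^r$ for all $\nu\in\Lambda$. Then $M$ is reducible.\\
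{\bf(ii)} Let the parameters and $\xi$ vary in a connected real analytic family. If $M$ is reducible for almost all members of the family, then it is reducible for all members.
\end{lem}
\begin{proof}
(i) Choose a maximal set of translates $F(z+\eta_j)$, $\eta_j\in\Lambda$, that are linearly independent over the meromorphic functions. Any other translate is $\sum_jc_j(z)F(z+\eta_j)$. Cramer's rule gives $c_j(\sigma z)\in\cK$ for all $\sigma$, so $c_j\in K$. Thus $\cD F$ is a nonzero quotient of $M$ of dimension at most $r$.

(ii) Use the basis of Proposition \ref{rank}. By its proof and (L2), the matrix of $T_\nu$ has polynomial numerators and a nonzero polynomial denominator, all depending analytically on the member of the family. A submodule of dimension $r$ corresponds to a nonzero decomposable vector $v\in\bigwedge^rM$, with polynomial coordinates, such that $T_{\nu_i}v$ is proportional to $v$ for all $i$. For fixed $r$ and a fixed degree bound these are homogeneous equations in the coefficients of $v$. By elimination they are solvable on an analytic subset of the family. One of these countably many subsets has positive measure, so it is the whole family.
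\end{proof}

\noindent
{\bf Proof of Theorem \ref{THM1}.}
Assume (I1)--(I3). By \eqref{quasi} and Proposition \ref{elements}(ii) we have $P_i(x)^{-1}\Gl P_i(x)\subseteq G^0\Gl$. So \eqref{span} and Lemma \ref{gen}(ii) show that
\begin{equation}\label{G1}
G^0\Gl\text{ acts irreducibly on }V.
\end{equation}
In particular $M$ is irreducible.

Suppose that (I1) fails. By Lemma \ref{red}(ii) we may take $\xi$ generic. The reflections in the roots that are not reflectionless generate a proper normal subgroup $W'$ of $W$. Put $F:=(\Phi(z,w\xi))_{w\in W'}$. By \eqref{conn} and Lemma \ref{coef}(v), $F(\sigma z)$ is an invertible $\Lambda$-periodic matrix times $(\Phi(z,w\xi))_{w\in\sigma^{-1}W'}$. So Lemma \ref{red}(i) applies.

Suppose that (I2) fails at $\alpha$. This imposes one linear equation on $\xi$ and the logarithms of the absolute values of the parameters. We may take a generic solution of that equation, and then $q^{2\wt\beta(\xi)}\notin q_\beta^{2\Z}$ for all $\beta\in R$. The functions $\widehat\Phi(z,w\xi)$, where $\widehat\Phi:=\wt\cS\Phi$, are well defined and nonzero. They satisfy \eqref{conn} with $m^-$ replaced by
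\[
\frac{q^{(\wt kx-ky)/\mu}}{C(-x)\,\theta(q^{-2y};q_{\alpha_i}^2)}
\prod_{e=\wt a,\wt b,\wt c,\wt d}(eq^{-y};q_{\alpha_i}^2)_\infty\,(q_{\alpha_i}^2e^{-1}q^{-y};q_{\alpha_i}^2)_\infty.
\]
If $\alpha_i\in W\alpha$, this vanishes at $y=\wt\alpha(\xi)$ or at $y=-\wt\alpha(\xi)$. Replacing $\alpha$ by $-\alpha$ if necessary, we may assume the former. Then the $N/2$ functions $\widehat\Phi(z,w\xi)$ with $w\alpha>0$ transform among themselves under each $s_i$. The matrices are $\Lambda$-periodic, and invertible because $\mathsf M(-x)\mathsf M(x)=1$. Lemma \ref{red}(i) applies again.

Finally suppose that (I2) holds and (I3) fails. Take an element of the stabilizer of $[\xi]$ that is not in $W_\xi$. It normalizes $W_\xi$, so it acts on $\cP$ from the right and permutes the summands of $\cO$. This gives a nonscalar automorphism of $V$ of finite order, commuting with $\Theta(z)$, $u(z)$ and all $P_i(x)$. Apply Lemma \ref{red}(i) to a nonzero component of $u(z)f(z)$ in one of its eigenspaces.
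\hfill$\Box$

\subsection{The identity component}
In the Koornwinder case, define the pairing of two half periods $x_0=(j+l\varpi)/2$ and $h=(j'+l'\varpi)/2$ by $\langle x_0,h\rangle:=(-1)^{jl'+lj'}$. Then $\chi=[(h,\ldots,h)]$ lies in $A_0$ if and only if $\langle\cdot,h\rangle$ is constant on the poles of $C_{\alpha_n}$. At such a pole $x_0$, Lemma \ref{coef}(iii) shows that $P_n(x_0)$ is multiplication by the unit $m_n^+(x_0)$. If $p$ and $p+\chi$ both lie in $\cP$, it also shows that
\begin{equation}\label{weil}
m^+_{n,p+\chi}(x_0,\delta)=\langle x_0,h\rangle\,m^+_{n,p}(x_0,\delta).
\end{equation}

\noindent
{\bf Proof of Theorem \ref{THM2}.}
Suppose that $G^0$ is reducible. Since $G$ is irreducible, $G^0$ acts semisimply, so its commutant contains nonzero traceless elements. Among these there is a joint eigenvector $Z$ of the commutative group $\Ad\Gl$. By \eqref{G1} it is invertible. Its eigenvalues under $\Ad\Gl$ define a point $\chi\in A$ with $ZV_p=V_{p+\chi}$ for all $p$. If $\chi=0$, then $Z$ commutes with $G^0\Gl$ and is scalar, which is impossible. So $\chi\neq0$, and $W[\xi]$ is stable under translation by $\chi$.

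By Proposition \ref{elements}(ii), $Z_i:=P_i(x)ZP_i(x)^{-1}$ does not depend on $x$. By \eqref{quasi} it maps $V_p$ onto $V_{p+s_i\chi}$. Apply $P_i(x)Z=Z_iP_i(x)$ to $V_p$ and use Lemma \ref{gen}(i). This gives
\[
\{p+\chi,\,s_i(p+\chi)\}=\{p+s_i\chi,\,s_i(p+\chi)\},
\]
so $s_i\chi=\chi$. Thus $\chi\in A^W$. In the Koornwinder case, $Z$ commutes with $P_n(x_0)^{-1}P_n(x_1)\in G^0$ for any two poles $x_0,x_1$ of $C_{\alpha_n}$. By \eqref{weil} we get $\langle x_0,h\rangle=\langle x_1,h\rangle$. So $\chi\in A_0$ in both cases.

Conversely, let $W[\xi]$ be stable under $0\neq\chi\in A_0$, and put $(Z_\chi g)_p:=g_{p+\chi}$. This operator commutes with $W$, descends to $V$, and is a joint eigenvector of $\Ad\Gl$. If $\alpha_i$ is ordinary, then $\wt\alpha_i(\chi)\in\mu\Z+\varpi\Z$, so $Z_\chi$ commutes with $P_i(x)$. In the Macdonald case put $Z:=Z_\chi$.

In the Koornwinder case let $\varepsilon$ be the common value of $\langle x_0,h\rangle$ on the poles. By \eqref{weil} and Lemma \ref{coef}(ii),(v) we have $Z_\chi(m_n^+)=\varepsilon m_n^+$. The ratio $r:=\varepsilon Z_\chi(m_n^-)/m_n^-$ is a unit independent of $x$. It depends only on the last coordinate $y\in\C/(\Z+\varpi\Z)$ of $\xi_p+\delta$. Lemma \ref{coef}(iv) gives $r(y)r(-y)=1$. Moreover $r=1$ at the half periods in its domain, because both $m_n^++m_n^-$ and $m_n^++rm_n^-$ are regular there. Taking square roots we find a unit $g_0(y)$ with $g_0(-y)=r(y)g_0(y)$. Let $g\in\cO$ be the product of $g_0$ over all $n$ coordinates, and put $Z:=gZ_\chi$. Then $Z$ commutes with $P_i(x)$ for $i<n$, and $ZP_n(x)Z^{-1}=\varepsilon P_n(x)$.

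In both cases the line $\C Z$ is $G$-stable by Proposition \ref{elements}(iii). Since $Z$ is invertible, $G$ acts on this line by a character of order dividing $N$. So $G^0$ commutes with the nonscalar operator $Z$.
\hfill$\Box$

\section{The poles of the connection matrices}\label{poles}

Throughout this section $G^0$ acts irreducibly. Then (I1)--(I3) hold, and $\widehat G:=\C^*G^0=\C^*G'$ is connected and reductive. The space $V$ is a tensor product of irreducible representations of the simple ideals $\fg_1,\ldots,\fg_s$ of the Lie algebra of $G'$. We say that a subspace of dimension $N/2$ \emph{belongs to} $\fg_j$ if it is stable under all the other simple ideals. Two subspaces belonging to different ideals intersect in dimension $N/4$.

\subsection{Cocharacters}
Let $x_0$ be a zero of $C_{\alpha_i}(-x)$, of order $r\geq1$. Such a zero exists by (I1). The order $r'$ of $C_{\alpha_i}(x)$ at $x_0$ is nonnegative, because the set of poles is stable under negation. Put $\epsilon:=x-x_0$ and $\widehat P_i(x):=\epsilon^rP_i(x)$. This is holomorphic at $x_0$.

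\begin{prop}\label{cochar}
{\bf(i)} The image and the kernel of $\widehat P_i(x_0)$ on $V$ are both of the form $vV^{s_i}$ with $v\in V^\times$.\\
{\bf(ii)} Let $x_1$ be generic. Then
\[
\widehat P_i(x)=g(\epsilon)\,\gamma(\epsilon)\,g'(\epsilon)\,P_i(x_1),
\]
where $g,g'\in\widehat G(\C[[\epsilon]])$ and $\gamma$ is a cocharacter of $\widehat G$ with weights $0$ and $r+r'$, each of multiplicity $N/2$.\\
{\bf(iii)} The image of $\widehat P_i(x_0)$ belongs to some $\fg_j$, and $\gamma$ commutes with the other simple ideals. The kernel belongs to $P_i(x_1)^{-1}\fg_jP_i(x_1)$.
\end{prop}
\begin{proof}
The determinant of $\widehat P_i$ over $\cO^{s_i}$ is the scalar function $\epsilon^{2r}D(x)$, which vanishes to order $r+r'>0$. On a block $\C\times\C$ the off-diagonal entries of $\widehat P_i(x_0)$ are nonzero. Since the determinant vanishes, so are the diagonal entries. On a nonreduced block, \eqref{dd} shows that $\widehat P_i(x_0)$ sends the generator of the nilradical to a unit. So on every block it has rank one, and its image and kernel are spanned by units.

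On each local factor of $\cO^{s_i}$ some matrix entry of $\widehat P_i$ is therefore invertible at $x_0$. Row and column operations over $\cO^{s_i}[[\epsilon]]$ bring $\widehat P_i$ to the form
\begin{equation}\label{smith}
\operatorname{diag}(1,\epsilon^{r+r'}).
\end{equation}
This proves (i), and it determines the elementary divisors of $\widehat P_i$ on $V[[\epsilon]]$.

By Proposition \ref{elements}(ii), $\widehat P_i(x)P_i(x_1)^{-1}$ is a $\C((\epsilon))$-point of $\widehat G$. The Cartan decomposition \cite{IM} writes it as $g\gamma g'$, and the weights of $\gamma$ are read off from the elementary divisors. This gives (ii). A cocharacter that is nonscalar on two tensor factors has at least three weights. So $\gamma$ is nonscalar on exactly one factor. Setting $\epsilon=0$ in (ii) gives (iii).
\end{proof}

\subsection{Adjacent walls}

\begin{lem}\label{meet}
Let $s_is_j$ have order $m\geq3$, and let $v,v'\in V^\times$. Then
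\[
\dim\bigl(vV^{s_i}\cap v'V^{s_j}\bigr)\leq N/2m.
\]
\end{lem}
\begin{proof}
Grade $V$ by the degree in $\delta$. Passing to lowest degree terms, we may replace $v$ and $v'$ by their components of degree zero. An element $g$ of the intersection is then fixed by $vs_iv^{-1}$ and $v's_jv'^{-1}$. So $g$ is determined by its components $g_p$, where $p$ runs over representatives of the orbits of $H:=\langle s_i,s_j\rangle$ in $\cP$. Moreover each element of the stabilizer $H_p$ multiplies $g_p$ by a scalar that does not depend on $g$. Since $V_p$ is a free $\C[H_p]$-module, such $g_p$ form a space of dimension at most $\dim V_p/\#H_p$. The sum of these bounds is $N/\#H$.
\end{proof}

\begin{prop}\label{simple}
The Lie algebra of $G'$ is simple.
\end{prop}
\begin{proof}
This is clear for $n=1$, so let $n\geq2$. Consider the subspaces of the form $vV^{s_i}$, $v\in V^\times$, that belong to some ideal. By Proposition \ref{cochar} there is at least one for each $i$. For adjacent $i$ and $j$, any two of them intersect in dimension less than $N/4$, so they belong to the same ideal. The Dynkin diagram is connected, hence they all belong to one ideal, say $\fg_1$. It follows that $\Gl\subset V^\times$ normalizes $\fg_1$. By Proposition \ref{cochar}(iii), so do all $P_i(x)$.

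Let $\mathcal Z\subset\End(V)$ be the commutant of $\fg_1$. It is the endomorphism algebra of the product of the other tensor factors. The cocharacters $\gamma$ act trivially on $\mathcal Z$. By Proposition \ref{cochar}(ii), $\Ad P_i(x)|_{\mathcal Z}$ is therefore regular and invertible at the zeros of $C_{\alpha_i}(-x)$. Since $P_i(-x)=P_i(x)^{-1}$, it is regular and invertible for all $x$. So $\Ad P_\sigma(z)^{-1}|_{\mathcal Z}$ is entire for every $\sigma$.

Suppose that $s>1$. Then $\mathcal Z$ contains a nonzero traceless joint eigenvector $Z$ of $\Ad\Gl$. Put $Z(z):=P_\sigma(z)^{-1}ZP_\sigma(z)$. By \eqref{quasi}, up to factors of modulus one,
\[
Z(z+\nu)=\Ad u(\nu)^{-1}Z(z),\qquad Z(z+\varpi\lambda)=\Ad e(\lambda)Z(z).
\]
The $u(\nu)$ are bounded and the $e(\lambda)$ grow polynomially. So the entire function $Z(z)$ has polynomial growth and is bounded on $E$. Hence it is constant. By Proposition \ref{elements}(iii) the line $\C Z$ is $G$-stable. Then $G'$ fixes $Z$, so $Z$ is scalar. This is a contradiction.
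\end{proof}

We now use the following classification, see \cite[\S3]{Se} and \cite[\S4]{Pi}. Suppose that a simple Lie algebra acts faithfully and irreducibly, and that some semisimple element has exactly two eigenvalues. Then the representation is one of the following:
\begin{itemize}
\item the standard representation of a classical Lie algebra, or its dual;
\item a spin or half-spin representation;
\item an exterior power $\bigwedge^l\C^m$ of the standard representation of $\mathfrak{sl}_m$, with $2\leq l\leq m-2$.
\end{itemize}
In the last case the two eigenvalues have multiplicities $\binom{m-1}{l}$ and $\binom{m-1}{l-1}$.

\begin{prop}\label{three}
$G'$ is $\mathrm{SL}_N$, $\mathrm{SO}_N$ or $\mathrm{Sp}_N$.
\end{prop}
\begin{proof}
The classification applies by Propositions \ref{cochar} and \ref{simple}. The two multiplicities are equal, so an exterior power has $m=2l$ and $N=\binom{2l}{l}$. Every prime power dividing this number is at most $2l$, and by Bertrand's postulate it has a prime factor larger than $l$. So the $2$-part of $N$ is less than twice its largest prime factor. Among the orders of irreducible Weyl groups this holds only for $2$, $6$, $12$ and $120$. This leaves $N=6$ and $l=2$, where the group is $\mathrm{SO}_6$.

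A spin representation requires $N$ to be a power of two, so $N=2$ or $N=8$. The half-spin groups of type $D_4$ have image $\mathrm{SO}_8$. It remains to exclude $G'=\mathrm{Spin}_7\subset\mathrm{SO}_8$ for $R$ of type $B_2$. Let $I_1,I_2\subset V$ be the images of $\widehat P_1$ and $\widehat P_2$, each evaluated at a pole. In $\mathrm{Spin}_7$ the weight spaces of all cocharacters with two weights are maximal isotropic subspaces, and they are conjugate to each other. So $\dim(I_1\cap I_2)$ would be even. We show that it equals $1$.

By Lemma \ref{meet} it is at most $1$. By \eqref{smith}, $I_i$ is the reduction of the image $\mathcal I_i\subset\cO$ of the same operator, and $\mathcal I_i$ is a direct summand of rank $4$ over $\cO^W$. It suffices to show that the determinant of $\mathcal I_1\oplus\mathcal I_2\to\cO$ vanishes at a generic small $\delta$. There $\cO$ becomes $\C^W$, through $g\mapsto(g_{wW_\xi}(w\delta))_w$. The subspace $\mathcal I_i$ is then defined by equations $g_{s_iw}=r_i(w)g_w$, with $r_i(s_iw)=r_i(w)^{-1}$. By \eqref{mp}, $r_i(w)$ depends only on the pair $\bigl(\wt\alpha_i(w(\xi+\delta)),\wt\alpha_i(w\xi'')\bigr)$. Hence $r_i(-w)=r_i(s_iw)=r_i(w)^{-1}$. The Cayley graph of $W$ is an octagon in which $w$ and $-w$ are opposite. So the product of the ratios $r_i(w)$ around the octagon is $1$, and the eight equations have a nonzero solution.
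\end{proof}

\subsection{Bilinear forms}\quad\\

\noindent
{\bf Proof of Theorem \ref{THM3}.}
Suppose that $\chi:=[\xi]+w[\xi]\in A_0$. Then $w$ normalizes $W_\xi$. After multiplying $w$ on the right by an element of $W_\xi$, we may assume that $-w$ permutes $R_\xi\cap R^+$. In the Koornwinder case $-1\in W$, so $W[\xi]$ is stable under $\chi$, and $\chi=0$ by Theorem \ref{THM2}. In all cases $\wt\alpha_i(\chi)$ is therefore a period of the coefficients \eqref{mp}.

Define an involution $\iota$ of $\cO$ by $(\iota g)_p(\delta):=g_{\chi-p}(-\delta)$. It commutes with $W$ and descends to $V$, and $\iota(m_i^\pm)=s_i(m_i^\pm)$. Since $V$ is the regular representation of $W$, it carries a nonzero linear form $\phi$ transforming by the sign character, unique up to a scalar. Put
\[
B(g,g'):=\phi\bigl(g\cdot\iota g'\bigr).
\]
For $v\in\Gl$ the product $v\cdot\iota v$ is a constant, so $\Gl$ preserves the line $\C B$. Expanding $P_i=m_i^++m_i^-s_i$ and using Lemma \ref{coef}(iv) gives
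\[
(1-s_i)\bigl(P_ig\cdot\iota P_ig'\bigr)=D(x)\,(1-s_i)\bigl(g\cdot\iota g'\bigr).
\]
Hence $B(P_ig,P_ig')=D(x)B(g,g')$. By Proposition \ref{elements}(iii), $G$ preserves $\C B$. So $G'$ preserves $B$, which is then nondegenerate.

The sign representation in $V$ is spanned by the element $J$ with components
\[
J_{\sigma[\xi]}(\delta)=\det(\sigma)\prod_{\beta\in R_\xi\cap R^+}\beta(\sigma^{-1}\delta).
\]
By the choice of $w$ we have $\iota J=\det(w)J$. Therefore $\phi\circ\iota=\det(w)\phi$ and $B(g',g)=\det(w)B(g,g')$. Proposition \ref{three} now gives (2).

To prove (1) we may assume that we are in the Macdonald case. Suppose that $G'\neq\mathrm{SL}_N$. By Proposition \ref{three}, $G'$ preserves a nondegenerate bilinear form $B'$, unique up to a scalar. The group $\Gl$ and the operators $P_i(x)$ normalize $G'$, so they preserve $\C B'$. The statement for $\Gl$ gives a point $\chi\in A$ such that $B'$ pairs $V_p$ with $V_{\chi-p}$ only. In particular $\chi\in[\xi]+W[\xi]$.

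The operator $P_i(x)$ preserves each $V_p+V_{s_ip}$, so it also preserves each $V_{\chi-p}+V_{\chi-s_ip}$. By Lemma \ref{gen}(i),
\[
s_i(\chi-p)\in\{\chi-p,\ \chi-s_ip\}.
\]
If $s_i$ moves some point $\chi-p$ of the orbit, this gives $s_i\chi=\chi$. If it fixes all points of the orbit, it also fixes $\chi=p+(\chi-p)$. So $\chi\in A^W=A_0$, contrary to the hypothesis of (1).

Finally, the determinant of $P_i(x)$ on $V$ is $D(x)^{N/2}$. If the divisor of $C_{\alpha_i}$ is not symmetric, this is not constant. By Proposition \ref{elements}(ii) the determinant is then nontrivial on $G^0\subseteq\C^*G'$, so $G^0=\C^*G'$.
\hfill$\Box$

\end{document}
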